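\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}{Question}

\DeclareMathOperator{\divi}{div}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}

\begin{document}

\title[A non-contributing divisor on the log canonical model]{A non-contributing divisor on the log canonical model: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baumers and Veys \cite{BV} proved that an exceptional divisor can survive in the log canonical model without contributing any jumping number. We give a short proof of their theorem, for their own example, which needs no explicit resolution, no minimal models and no vanishing theorems. The same method yields an example with an isolated singularity.
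\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an effective divisor on a smooth complex variety $X$. Each prime divisor on a log resolution of $(X,D)$ imposes one vanishing condition on the multiplier ideal $\J(X,\lambda D)$. Many of these conditions follow from the others, and so play no part in the jumping numbers of \cite{ELSV04}. Smith and Thompson \cite{ST07} made this precise with their notion of contribution, which was developed further by Tucker \cite{Tuc10}. They showed that on a smooth surface the contributing exceptional divisors are exactly those on the log canonical model, and they conjectured the same in every dimension \cite[Section 4]{ST07}.

Smith and Tucker \cite[Appendix]{BV} proved that a contributing divisor always lies on the log canonical model; see also \cite{BBLFP} for dlt models. The main result of Baumers and Veys \cite[Section 7]{BV} is that the converse fails. For the surface
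\[(yz+x^2)^2+x^3y+xy^3=0\]
in $\A^3$, the exceptional divisor $E$ of the blow-up of the origin survives in the log canonical model, yet contributes no jumping number.

Their proof, the only one we know of, starts from a resolution by five blow-ups. Non-contribution is reduced by local vanishing to a computation in the Picard group of the transform of $E$ \cite[Proposition 4.3]{BV}. Survival comes from a contraction criterion \cite[Lemma 3.12]{BV}, which they credit to Hacon, and whose proof uses good minimal models \cite{OX12,HX13} and the growth of restricted linear series.

The aim of this note is to prove the same statement (Theorem \ref{thm:main}) directly from the definitions. The equation is a sum of three terms. Their logarithmic derivatives produce two algebraically independent functions on the centre of $E$ in the log canonical model, so this centre is a surface. On the other hand, the substitution $y=x^2t$ exhibits a divisor with the same numerical data as $E$, whose vanishing condition makes that of $E$ redundant. Apart from the definitions, we use only that multiplier ideals do not depend on the resolution. The existence of the log canonical model is needed only for the statement to make sense.

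Section \ref{sec:basics} fixes the notation for multiplier ideals and contribution. In Section \ref{sec:lc} we recall the log canonical model, state the question, and prove two short lemmas. Section \ref{sec:main} contains the proof of the theorem. In Section \ref{sec:isolated}, which is not needed for that proof, we show that the conjecture already fails for an isolated singularity.

\section{Basic notions}\label{sec:basics}

We work over $\C$. Throughout, $X$ is a smooth variety of dimension $n$, and $D$ is a reduced effective divisor on $X$.

\begin{defn}
A \emph{divisor over $X$} is a prime divisor $F$ on a normal variety $Y$ with a birational morphism $\pi:Y\to X$, not necessarily proper. We write $v_F$ for its valuation, and identify divisors with the same valuation. We denote by $k_F$ the coefficient of $F$ in $K_\pi=K_Y-\pi^*K_X$, that is, the order of the Jacobian of $\pi$ along $F$.
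\end{defn}

If $Z\to X$ is proper and birational, with $Z$ normal, then we may take $Y$ to map to $Z$. The closure of the image of $F$ is the \emph{centre} of $F$ on $Z$. For a $\Q$-Cartier $\Q$-divisor $G$ on $Z$, we write $v_F(G)$ for the coefficient of $F$ in the pullback of $G$.

\begin{defn}
For $\lambda\in\Q_{>0}$ and a log resolution $\pi:Y\to X$ of $(X,D)$, the \emph{multiplier ideal} is $\J(X,\lambda D)=\pi_*\Oc_Y(K_\pi-\floor{\lambda\pi^*D})$.
\end{defn}

This ideal is the same for all log resolutions \cite[Theorem 9.2.18]{Laz04}, and every divisor over $X$ lies on one of them. Hence a section $g$ of $\J(X,\lambda D)$ over an open set $U$ satisfies
\begin{equation}\label{eq:val}
v_F(g)\geq\floor{\lambda v_F(D)}-k_F
\end{equation}
for every divisor $F$ over $X$ whose centre meets $U$.

\begin{defn}[{\cite[Definition 2.1]{ST07}}]
Let $E$ be an exceptional prime divisor of a log resolution $\pi:Y\to X$, and suppose that $\lambda v_E(D)$ is an integer. Then $E$ \emph{contributes} the jumping number $\lambda$ if the inclusion
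\begin{equation}\label{eq:contr}
\J(X,\lambda D)\subseteq\pi_*\Oc_Y(K_\pi-\floor{\lambda\pi^*D}+E)
\end{equation}
is strict.
\end{defn}

\section{Log discrepancies and the log canonical model}\label{sec:lc}

Canonical divisors on all birational models are defined by one fixed rational $n$-form. Let $Z$ be a normal variety and $\Delta$ a divisor such that $K_Z+\Delta$ is $\Q$-Cartier. If $F$ is a prime divisor on a normal birational model $\theta:Y\to Z$, its \emph{log discrepancy} $a(F,Z,\Delta)$ is one plus the coefficient of $F$ in $K_Y-\theta^*(K_Z+\Delta)$. The pair $(Z,\Delta)$ is \emph{log canonical} if all log discrepancies are non-negative. For our fixed pair we abbreviate
\[b_F=-a(F,X,D)=v_F(D)-k_F-1.\]

\begin{defn}[{\cite[Definition 2.1]{OX12}}]\label{def:lc}
Let $\phi:X_c\to X$ be a proper birational morphism with $X_c$ normal, and let $\Delta$ be the sum of the strict transform of $D$ and all $\phi$-exceptional prime divisors. We call $\phi$ the \emph{log canonical model} of $(X,D)$ if $(X_c,\Delta)$ is log canonical and $K_{X_c}+\Delta$ is $\phi$-ample. A divisor over $X$ is \emph{contracted} in this model if its centre on $X_c$ has dimension less than $n-1$.
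\end{defn}

This model exists and is unique \cite{OX12}. The conjecture of Smith and Thompson predicts a positive answer to the following question.

\begin{q}\label{q:main}
If an exceptional prime divisor is not contracted in the log canonical model of $(X,D)$, must it contribute a jumping number?
\end{q}

To see that a divisor is not contracted, it is enough to find $n-1$ algebraically independent functions on its centre.

\begin{lem}\label{lem:survive}
Let $E$ be a divisor over $X$, let $r$ be a positive integer, and let $g_1,\dots,g_n$ be non-zero regular functions on $X$. Suppose that
\begin{enumerate}
\item[(a)] $v_F(g_i)\geq rb_F$ for all $i$ and all divisors $F$ over $X$, with equality for $F=E$;
\item[(b)] the restrictions of $g_2/g_1,\dots,g_n/g_1$ to $E$ are algebraically independent over $\C$.
\end{enumerate}
Then $E$ is not contracted in the log canonical model of $(X,D)$.
\end{lem}

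\begin{proof}
On $X_c$, consider the $\Q$-Cartier divisor
\[B=\phi^*(K_X+D)-(K_{X_c}+\Delta)=\sum_{F\ \phi\text{-exceptional}}b_FF.\]
Since $(X_c,\Delta)$ is log canonical, $v_E(B)=a(E,X_c,\Delta)-a(E,X,D)\geq b_E$. So by (a), the $\Q$-Cartier divisors $G_i=\divi(g_i\circ\phi)-rB$ are effective and satisfy $v_E(G_i)\leq0$.

Let $W$ be the centre of $E$ on $X_c$. An effective $\Q$-Cartier divisor containing $W$ has positive order along $E$, so no $G_i$ contains $W$. The function $g_i/g_1$ has divisor $G_i-G_1$ on the normal variety $X_c$, and is therefore a unit at the generic point of $W$. Thus its restriction to $E$ lies in the subfield $\C(W)$ of $\C(E)$, and (b) gives $\dim W\geq n-1$.
\end{proof}

The inequalities in (a) will come from the following classical fact.

\begin{lem}\label{lem:dlog}
If $u_1,\dots,u_n$ are non-zero rational functions on $X$, then $\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_n}{u_n}$ has at most a simple pole along every divisor $F$ over $X$.
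\end{lem}

\begin{proof}
At the generic point of $F$, write $u_i=e_it^{m_i}$, with $t$ a uniformizer and $e_i$ a unit. Then $du_i/u_i$ is $m_i\,dt/t$ plus a regular form, and $dt\wedge dt=0$.
\end{proof}

\begin{rmk}
Lemma \ref{lem:survive} is an elementary substitute for one implication of \cite[Lemma 3.12]{BV}, with the $g_i$ in the role of log pluricanonical sections. The idea of detecting $E$ by such sections is taken from there. Lemma \ref{lem:dlog} is standard in the theory of logarithmic forms \cite[Chapter 11]{Iit82}. The way we apply it to an equation of $D$ is close to the comparison of Jacobian and multiplier ideals in \cite[Section 4]{ELSV04}.
\end{rmk}

\section{The counterexample to Question \ref{q:main}}\label{sec:main}

Let $X=\A^3$, and let $D$ be the divisor of
\[f=q^2+x^3y+xy^3,\qquad\text{where } q=yz+x^2.\]
As a quadratic polynomial in $z$, $f$ has coprime coefficients, and its discriminant $-4xy^3(x^2+y^2)$ is not a square. So $D$ is reduced and irreducible. Let $E$ be the exceptional divisor of the blow-up of the origin. Then $v_E$ is the order of vanishing at the origin, and
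\[k_E=2,\qquad v_E(f)=4,\qquad b_E=1.\]

\begin{thm}[{Baumers--Veys \cite[Section 7]{BV}}]\label{thm:main}
The divisor $E$ is not contracted in the log canonical model of $(X,D)$, and it contributes no jumping number to $(X,D)$.
\end{thm}

\subsection{Survival in the log canonical model}\label{ssec:survive}

Put $\Omega=dx\wedge dy\wedge dz$, and let $u_1=q^2$, $u_2=x^3y$, $u_3=xy^3$ be the three terms of $f$. Since $\partial q/\partial z=y$, we have
\[\frac{du_1}{u_1}\wedge\frac{du_2}{u_2}\wedge\frac{du_3}{u_3}
=16\,\frac{dx}{x}\wedge\frac{dy}{y}\wedge\frac{dq}{q}=\frac{16\,\Omega}{xq}.\]
As $df=du_1+du_2+du_3$, replacing $u_i$ by $f$ on the left multiplies this form by $u_i/f$. The result is $16\,h_i\,\Omega/f$, where
\[h_1=\frac qx,\qquad h_2=\frac{x^2y}{q},\qquad h_3=\frac{y^3}{q}.\]
For every divisor $F$ over $X$, Lemma \ref{lem:dlog} now gives $v_F(h_i)+k_F-v_F(f)\geq-1$, that is, $v_F(h_i)\geq b_F$. From
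\[h_1h_2=xy,\qquad h_1^2h_2=yq,\qquad h_1^2h_2h_3=y^4\]
we get $v_F(xy)\geq2b_F$, $v_F(yq)\geq3b_F$ and $v_F(y)\geq b_F$. Hence the cubic forms
\[g_1=y^3,\qquad g_2=xy^2,\qquad g_3=yq\]
satisfy $v_F(g_i)\geq3b_F$, with equality for $F=E$. The ratios $g_2/g_1=x/y$ and $g_3/g_1=z/y+(x/y)^2$ generate the function field of $E=\PP^2$. By Lemma \ref{lem:survive}, $E$ is not contracted.

\subsection{Contribution of jumping numbers}\label{ssec:contr}

Let $\pi:Y\to X$ be any log resolution containing $E$. We show that \eqref{eq:contr} is an equality for every $\lambda\in\Q_{>0}$. Write $\lambda=m+\mu$ with $m=\floor\lambda$. Since $X$ is affine, it suffices to consider a non-zero global section $g$ of the right-hand side of \eqref{eq:contr}. The conditions along the non-exceptional divisors say that $g=f^mp$ for a polynomial $p$. The only condition missing for $g$ to lie in $\J(X,\lambda D)$ is the one along $E$, which reads
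\[v_E(p)\geq\floor{4\mu}-2.\]
This is automatic for $\mu<\frac34$. For $\frac34\leq\mu<1$ it says that $p(0)=0$.

So let $\mu\geq\frac34$, and consider the birational morphism
\[\A^3\to X,\qquad (x,t,z)\mapsto(x,x^2t,z).\]
Its Jacobian is $x^2$, and it pulls $f$ back to $x^4\big((tz+1)^2+xt+x^3t^3\big)$. Thus the divisor $E'=\{x=0\}$ of the source has $k_{E'}=2$ and $v_{E'}(f)=4$, and its centre on $X$ is the $z$-axis. The two sides of \eqref{eq:contr} agree on $U=X\setminus\{0\}$, so \eqref{eq:val} applies to $g$ and $E'$. It gives
\[v_{E'}(p)\geq\floor{4\mu}-2=1.\]
Therefore $p$ vanishes on the $z$-axis, and in particular at the origin. This proves Theorem \ref{thm:main}.\qed

\begin{rmk}
The proof works in every dimension $n\geq3$. Add coordinates $w_1,\dots,w_{n-3}$, keep $f$, and replace the origin by $\{x=y=z=0\}$ and the $z$-axis by $\{x=y=0\}$. In Section \ref{ssec:survive}, wedge all forms with the regular form $dw_1\wedge\dots\wedge dw_{n-3}$, and add the functions $g_{3+j}=w_jy^3$.
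\end{rmk}

\section{A counterexample with an isolated singularity}\label{sec:isolated}

The surface of Theorem \ref{thm:main} is singular along the $z$-axis, and this line was used in the proof. The answer to Question \ref{q:main} remains negative when there is no such curve.

\begin{prop}
Let $D$ be the divisor of $f=x^4+y^4+x^2z^2+z^8$ in $X=\A^3$. Then $D$ is singular only at the origin, and the exceptional divisor $E$ of the blow-up of the origin has both properties in Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
We have $xf_x=4x^4+2x^2z^2$, $yf_y=4y^4$, $zf_z=2x^2z^2+8z^8$ and
\[4f-xf_x-yf_y-\tfrac12zf_z=x^2z^2.\]
So the four monomials of $f$ lie in the vector space $V$ spanned by $f$, $xf_x$, $yf_y$ and $zf_z$. In particular, the origin is the only singular point of $D$, and $D$ is reduced. As before, $k_E=2$, $v_E(f)=4$ and $b_E=1$.

Apply Lemma \ref{lem:dlog} to the four triples taken from $x,y,z,f$. It shows that $\frac{u}{xyz}\frac{\Omega}{f}$ has at most a simple pole along every divisor $F$ over $X$, for every $u\in V$. Taking $u=x^4,\,y^4,\,x^2z^2$, we obtain $v_F(h_i)\geq b_F$ for
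\[h_1=\frac{x^3}{yz},\qquad h_2=\frac{y^3}{xz},\qquad h_3=\frac{xz}{y}.\]
The identities $y^2=h_2h_3$, $x^4=h_1h_2h_3^2$ and $xz=yh_3$ give $v_F(y)\geq b_F$, $v_F(x)\geq b_F$ and $v_F(xz)\geq2b_F$. So Lemma \ref{lem:survive} applies to $y^2,\,xy,\,xz$ with $r=2$, and $E$ is not contracted.

Next, let $E'$ be the divisor $\{z=0\}$ in the source of $(s,t,z)\mapsto(sz^3,tz^2,z)$. It has $k_{E'}=5$ and $v_{E'}(f)=8$, and its centre is the origin. Contribution does not depend on the log resolution \cite[Section 2]{ST07}, so we may choose one containing both $E$ and $E'$. With the notation of Section \ref{ssec:contr}, we must again show that $p(0)=0$ when $\mu\geq\frac34$. This follows from the condition along $E'$, which is $v_{E'}(p)\geq\floor{8\mu}-5\geq1$.
\end{proof}

\end{document}
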